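\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}

\title{Incremental Refinements with Feedback from Several Receivers: Exact Distortion Regions for Gaussian Multicast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source can be sent at its rate-distortion limit over a packet erasure link with feedback, using many rounds of low-rate descriptions. When several receivers listen to the same packets and lose different ones, there is no longer a single estimation error to refine, and the problem becomes one of source broadcast with bandwidth mismatch. We determine the distortion region of this problem, for long packets and at every bandwidth, in two cases: two receivers with an arbitrary joint erasure law, and any number of receivers with nested erasures. The regions have closed forms. They coincide with outer bounds of the type introduced by Ozarow and by Reznic, Feder and Zamir, and they are achieved by incrementally describing a weighted sum of the gaps between the receivers' estimates.

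It follows that two receivers with different loss rates can both operate at their own Shannon limits, which is impossible without feedback. We find the exact range of bandwidths for which this happens. We also show that any number of receivers can do so below a positive bandwidth threshold, provided that each of them has a positive probability of being the only one to lose a packet. The achievability results hold for every memoryless source of the same variance.
\end{abstract}

\section{Introduction}

Consider a sender who compresses a source into packets and is told which of them were delivered. With one receiver, ideal performance is within reach. {\O}stergaard, Erez and Zamir \cite{oez} showed that a Gaussian source may be refined over many rounds, each consisting of independent low-rate descriptions of the current estimation error. The distortion then approaches the distortion-rate function at the total received rate, whichever packets are lost.

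The situation changes in multicast, which is one of the main uses of multiple descriptions (MD). Receivers that lose different packets hold different estimates. A packet that refines the best estimate is of little use to the other receivers, and a packet that refines the worst estimate is largely redundant for them. This is the source broadcast problem with bandwidth mismatch. Without feedback, its distortion region for a Gaussian source is a long-standing open problem, already for two receivers \cite{rfz,tds}. To our knowledge, the region over erasure channels was not known with feedback either.

In this paper, we show that feedback and incremental refinements lead to exact answers. Let $C_k$ be the probability that receiver $k$ gets a packet, and let $D_k$ be its mean squared error (MSE) for a unit-variance source. Define
\begin{equation}\label{eq:beta}
\beta(C_1,\dots,C_L;D_1,\dots,D_L)\triangleq\frac12\int_0^1\max_{k}\frac{1-D_k}{C_k\,\big(1-a(1-D_k)\big)}\,da .
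\end{equation}
For one receiver, this is the Shannon limit $\frac{1}{2C_1}\ln\frac1{D_1}$. We prove the following about the least bandwidth $b^*$, measured in transmitted nats per source sample.
\begin{itemize}
\item For two receivers with any joint erasure law, labelled so that $D_1\ge D_2$,
\begin{equation}\label{eq:main}
b^*=\max\Big\{\beta(C_1,C_\cup;D_1,D_2),\ \frac1{2C_2}\ln\frac1{D_2}\Big\},
\end{equation}
where $C_\cup$ is the probability that at least one of them gets a packet (Theorem~\ref{thm:two}).
\item For any number of receivers with nested erasures, $b^*$ equals \eqref{eq:beta} (Theorem~\ref{thm:nested}).
\item For any number of receivers and any erasure law of full support, all receivers attain their Shannon limits together when the bandwidth is below a positive threshold (Theorem~\ref{thm:ideal}).
\end{itemize}

\subsection{Source broadcast with and without feedback}

Our outer bound is an adaptation of known arguments. The use of noisy versions of the source as auxiliary variables is due to Ozarow \cite{ozarow}. It was brought to source broadcast by Reznic, Feder and Zamir \cite{rfz}, and extended to many receivers by Tian, Diggavi and Shamai \cite{tds}. Feedback is handled by pooling receivers into a physically degraded channel \cite{elgamal,ol}, as in the converses for message transmission over erasure broadcast channels \cite{gt,wang}. The new point is that the resulting bound can be achieved.

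Two lines of earlier work come closest. Wang and Viswanath \cite{wv} found the Gaussian MD sum rate for two symmetric levels of receivers, one of which gets all descriptions. Their rate coincides with \eqref{eq:beta} for $L=2$ and $C_2=1$, so that special case is essentially known and needs no feedback. Tan, Mahdaviani and Khisti \cite{tmk2,tmk3} studied our channel model for a binary source under erasure distortion. They showed that two receivers can always be simultaneously optimal, and they obtained partial results for three. Under MSE, we will see that simultaneous optimality ends at a sharp threshold, beyond which there is a nontrivial tradeoff. Simultaneous optimality for a Gaussian source without feedback was found in \cite{tks} when the receivers have different bandwidths.

Our scheme combines two ideas. The first concerns \emph{what} to describe. Suppose that receiver $k+1$ knows everything that receiver $k$ knows, and let $\hat X_k$ be their current estimates. In each round, we send independent low-rate encodings of
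\[
\lambda_1(\hat X_2-\hat X_1)+\lambda_2(\hat X_3-\hat X_2)+\dots+\lambda_L(X-\hat X_L).
\]
For $L=1$, this is the scheme of \cite{oez}. For larger $L$, the weights can be steered so that every inequality in the converse stays tight throughout the transmission. Sequential quantization of linear combinations of the source and earlier descriptions is a familiar device in MD coding \cite{ctbh,oz}.

The second idea concerns receivers that are not nested. The descriptions collected by a good receiver are correlated, so its packets contain redundancy. We use this redundancy to teach it descriptions that it missed. Each packet is masked by a hash of selected earlier descriptions, and decoding runs backwards. The mask costs nothing to a receiver that needs those descriptions anyway. The ingredients of this step are known: binning across descriptions \cite{ppr}, coding over overheard packets \cite{gt,tmk2}, and block-Markov feedback coding with backward decoding \cite{sw,ww}.

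\subsection{Notation and definitions}

Logarithms are natural, and $[L]=\{1,\dots,L\}$. The source $X^n$ is i.i.d.\ with zero mean and unit variance. It is Gaussian unless stated otherwise. We write $\mmse(X^n|W)=\E\|X^n-\E[X^n|W]\|^2$.

The \emph{state} $S_t\subseteq[L]$ of slot $t$ is the set of receivers that get its packet. The states are i.i.d.\ and independent of the source, and $p_\cS=\Pr(S_t=\cS)$. For $\cT\subseteq[L]$, let $C(\cT)=\Pr(S_t\cap\cT\neq\emptyset)$. We assume that $C_k=C(\{k\})>0$ for all $k$.

\subsection{Encoding and decoding policies}

An $(n,T,q)$ code uses $T$ slots. In slot $t$, the encoder sends a packet
\[
A_t=\mathcal F_t(X^n,S^{t-1})\in\mathbb Z_q .
\]
Receiver $k$ observes $A_t$ if $k\in S_t$, and an erasure otherwise. After the last slot, it maps its own observations to a reconstruction $\hat X_k^n$. The \emph{bandwidth} of the code is $(T/n)\ln q$.

A tuple $(b,D_1,\dots,D_L)$ with $D_k\in(0,1)$ is \emph{achievable} if, for every $\epsilon>0$, some code has bandwidth at most $b+\epsilon$ and $\frac1n\E\|X^n-\hat X_k^n\|^2\le D_k+\epsilon$ for all $k$. The set of achievable tuples is closed. The least achievable $b$ is denoted $b^*=b^*(D_1,\dots,D_L)$.

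The packet size $q$ is chosen by the designer. As in \cite{oez} and in MD coding generally, the achievability results use long packets, each of which is delivered or lost as a whole. The outer bound holds for every $q$.

\subsection{Paper Organization}

Section~\ref{sec:outer} derives the outer bound. Section~\ref{sec:single} defines incremental schemes, states a coding lemma for them, and shows that a single round can make all receivers optimal. Section~\ref{sec:multi} treats multiple rounds and solves the nested case. Section~\ref{sec:two} combines both constructions to solve the two-receiver problem. Section~\ref{sec:concl} concludes, and the coding lemma is proved in the appendix.

\section{An Outer Bound}\label{sec:outer}

We measure what a receiver knows at each of a continuum of noise levels. The channel limits a weighted sum of these amounts, while the distortion constraints bound each of them from below.

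\subsection{The Channel}

\begin{lemma}[Information delivered to nested groups]\label{lem:channel}
Fix a code and nonempty sets $\cT_1\subseteq\dots\subseteq\cT_r\subseteq[L]$. Let $W_j$ consist of $S^T$ and all packets received by some member of $\cT_j$. Let $U_0$ be constant, and let $U_1-\dots-U_r-X^n$ be a Markov chain that is independent of the states. Then
\[
\sum_{j=1}^r\frac{I(U_j;W_j|U_{j-1})}{C(\cT_j)}\le T\ln q .
\]
\end{lemma}

\begin{IEEEproof}
Let $W_j^{t-1}$ be the part of $W_j$ that concerns the slots before $t$. The state $S_t$ is independent of $(U_1,\dots,U_r,X^n,S^{t-1})$, and hence of $A_t$ jointly with these. The chain rule and the Markov chain give
\[
\frac{I(U_j;W_j|U_{j-1})}{C(\cT_j)}=\sum_{t=1}^T\Big[H(A_t|U_{j-1},W_j^{t-1})-H(A_t|U_j,W_j^{t-1})\Big].
\]
For $j<r$, we have $H(A_t|U_j,W_j^{t-1})\ge H(A_t|U_j,W_{j+1}^{t-1})$. Summing over $j$ therefore leaves at most $H(A_t|W_1^{t-1})\le\ln q$ for each $t$.
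\end{IEEEproof}

\subsection{The Source}

Let $G_\gamma$, $\gamma\ge0$, be an $n$-dimensional standard Brownian motion, independent of everything else. For $a\in[0,1)$, put
\[
U(a)=\gamma X^n+G_\gamma,\qquad\gamma=\frac a{1-a}.
\]
This is an observation of the source at signal-to-noise ratio (SNR) $\gamma$. For increasing values of $a$, these observations form a Markov chain ending in $X^n$.

\begin{lemma}[Information needed between two noise levels]\label{lem:source}
If $\mmse(X^n|W)\le nD$ and $0\le a\le a'<1$, then
\[
\frac1nI\big(U(a');W\,\big|\,U(a)\big)\ge\frac12\int_a^{a'}\frac{1-D}{1-u(1-D)}\,du .
\]
\end{lemma}

\begin{IEEEproof}
The conditional information equals $I(U(a');W)-I(U(a);W)$. For $U=U(u)$, we have
\begin{equation}\label{eq:split}
I(U;W)=I(X^n;U)-I(X^n;U|W).
\end{equation}
The I-MMSE relation \cite{gsv} states that the derivative of the mutual information across a Gaussian channel, with respect to the SNR, is half the MMSE. Thus, the derivative of \eqref{eq:split} in $\gamma$ is
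\[
\tfrac12\big[\mmse(X^n|U)-\mmse(X^n|U,W)\big].
\]
The first MMSE is $n/(1+\gamma)$. With $\hat X=\E[X^n|W]$, the estimator $\hat X+\frac D{1+\gamma D}(U-\gamma\hat X)$ shows that the second is at most $nD/(1+\gamma D)$. The derivative is therefore at least
\[
\frac n2\cdot\frac{1-D}{(1+\gamma)(1+\gamma D)} .
\]
Integrating with $\gamma=u/(1-u)$ proves the lemma.
\end{IEEEproof}

\begin{theorem}[Outer bound]\label{thm:outer}
Let $k_1,\dots,k_r$ be distinct receivers in any order, and let $\bar C_j=C(\{k_1,\dots,k_j\})$. Then
\[
b^*\ge\beta(\bar C_1,\dots,\bar C_r;D_{k_1},\dots,D_{k_r}).
\]
\end{theorem}

\begin{IEEEproof}
Put $y_j=\bar C_j/(1-D_{k_j})$. The integrand in \eqref{eq:beta} is $1/\min_j(y_j-a\bar C_j)$. Since $\bar C_j$ is nondecreasing in $j$, the smallest minimizing index is nondecreasing in $a$. Hence there are $0=a_0\le\dots\le a_r=1$ such that $j$ is a minimizer on $(a_{j-1},a_j)$.

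Apply Lemma~\ref{lem:channel} with $\cT_j=\{k_1,\dots,k_j\}$ and $U_j=U(\min\{a_j,1-\epsilon\})$. Receiver $k_j$ can compute its reconstruction from $W_j$, so Lemma~\ref{lem:source} applies to the $j$th term. Letting $\epsilon\to0$ and using the continuity of $\beta$ in the distortions proves the theorem.
\end{IEEEproof}

\section{Single Round of Incremental Refinements}\label{sec:single}

\subsection{Incremental Schemes}

In one round, the encoder picks a signal $V$ of variance at most one. It fills many slots with independent encodings of $V$, each of small rate $R$ and SNR about $2R$. If the round uses bandwidth $b_i$, the descriptions that meet state $\cS$ together amount to one observation of $V$ at SNR $2b_ip_\cS$.

After seeing the states, the encoder may declare some descriptions \emph{common}. Every receiver will eventually learn these. The others remain \emph{private} to the receivers that got them. The following scalar model records this.

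\begin{definition}
An \emph{incremental scheme} of bandwidth $b>0$ consists of a base SNR $\sigma\ge0$, durations $b_1,\dots,b_M$ with sum $b$, fractions $\theta_\cS\in[0,1]$ for $\cS\ne\emptyset$, and signals $V_1,\dots,V_M$. Its observations are $Y_0=\sqrt\sigma X+N_0$ and
\[
Y^{\rm c}_{i,\cS}=\sqrt{2b_ip_\cS\theta_\cS}\,V_i+N^{\rm c}_{i,\cS},\qquad
Y^{\rm p}_{i,\cS}=\sqrt{2b_ip_\cS(1-\theta_\cS)}\,V_i+N^{\rm p}_{i,\cS}.
\]
The noises are standard Gaussian, and independent of each other and of $X$. Observations with zero gain are omitted. Each $V_i$ is a linear combination of $X$, $Y_0$ and observations from rounds before $i$, with $\E V_i^2\le1$.

The vector $\bY_k$ of receiver $k$ contains $Y_0$, all $Y^{\rm c}_{i,\cS}$, and those $Y^{\rm p}_{i,\cS}$ with $k\in\cS$. Its \emph{distortion} is the MSE of the best linear estimate of $X$ from $\bY_k$. Its \emph{load} is
\[
h_k=\tfrac12\ln\det\mathrm{Cov}(\bY_k).
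\]
\end{definition}

In round $i$, the squared gains of the entries of $\bY_k$ add up to $2b_ic_k$, where
\begin{equation}\label{eq:ck}
c_k=C_k+\sum_{\cS\not\ni k}p_\cS\theta_\cS .
\end{equation}
Thus, declaring descriptions common raises the effective reception probability of a receiver from $C_k$ to $c_k$. The next lemma says that this is free, as long as no receiver is asked to learn more than its capacity.

\begin{lemma}[Coding lemma]\label{lem:coding}
If an incremental scheme of bandwidth $b$ satisfies $h_k\le C_kb$ for all $k$, then its distortions are achievable at bandwidth $b$. This holds for every i.i.d.\ source with zero mean and unit variance.
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{lemma}[Load of a receiver]\label{lem:load}
Every incremental scheme satisfies
\begin{equation}\label{eq:hadamard}
h_k\le\tfrac12\ln(1+\sigma)+c_k\sum_{i}b_i\,\E V_i^2 .
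\end{equation}
If each $V_i$ involves only $X$ and entries of $\bY_k$, and if $D$ is the distortion of receiver $k$, then
\begin{equation}\label{eq:closed}
h_k=\tfrac12\ln(1/D).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The first claim follows from Hadamard's inequality and $\ln(1+x)\le x$. For the second, subtract from each entry of $\bY_k$ the earlier entries that appear in its signal. This unit triangular transformation yields a vector $\mathbf gX+\mathbf N$ with white noise $\mathbf N$. Its covariance has determinant $1+\|\mathbf g\|^2$, and $D=1/(1+\|\mathbf g\|^2)$.
\end{IEEEproof}

\subsection{Ideal Multicast to Any Number of Receivers}

With one round of independent encodings and no common descriptions, receiver $k$ reaches SNR $2bC_k$. Its Shannon limit is $e^{2bC_k}-1$. The shortfall is due to the redundancy among its descriptions, and it can be made up exactly.

\begin{theorem}[Simultaneous optimality for $L$ receivers]\label{thm:ideal}
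Let $L\ge2$, and let $\pi_k=p_{[L]\setminus\{k\}}$ be the probability that receiver $k$ alone loses a packet. If $b>0$ and
\begin{equation}\label{eq:idealcond}
e^{2bC_k}-1-2bC_k\le2b\,\pi_k\qquad\text{for all }k,
\end{equation}
then $(b,D_1,\dots,D_L)$ is achievable if and only if $D_k\ge e^{-2bC_k}$ for all $k$. If all $\pi_k$ are positive, then \eqref{eq:idealcond} holds for all sufficiently small $b$.
\end{theorem}

\begin{IEEEproof}
Necessity is Theorem~\ref{thm:outer} with $r=1$. For sufficiency, take $M=1$, $\sigma=0$ and $V_1=X$. Set
\[
\theta_{[L]\setminus\{k\}}=\frac{e^{2bC_k}-1-2bC_k}{2b\,\pi_k}\in[0,1],\qquad k\in[L],
\]
and set all other fractions to zero. By \eqref{eq:ck}, $2bc_k=e^{2bC_k}-1$. Receiver $k$ therefore has distortion $1/(1+2bc_k)=e^{-2bC_k}$. By \eqref{eq:closed}, its load is $C_kb$, so Lemma~\ref{lem:coding} applies. The last claim holds because the left side of \eqref{eq:idealcond} is $O(b^2)$.
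\end{IEEEproof}

Condition \eqref{eq:idealcond} is only sufficient, and it is restrictive when there are many receivers. The exact condition for two receivers is given in Corollary~\ref{cor:ideal}.

\section{Multiple Rounds of Incremental Refinements}\label{sec:multi}

We now turn to the full tradeoff. Throughout this section, the fractions $\theta_\cS$ are fixed, and we assume that
\begin{equation}\label{eq:nestedY}
\bY_1\subseteq\bY_2\subseteq\dots\subseteq\bY_L,\qquad c_1<c_2<\dots<c_L .
\end{equation}

\subsection{Regular Distortions}

Given $D_1,\dots,D_L$, define
\begin{equation}\label{eq:slopes}
y_k=\frac{c_k}{1-D_k},\qquad a_k=\frac{y_{k+1}-y_k}{c_{k+1}-c_k}\quad(1\le k<L),
\end{equation}
and put $a_0=0$ and $a_L=1$. We call the distortions \emph{regular} if $a_0\le a_1\le\dots\le a_L$. We abbreviate $\beta=\beta(c_1,\dots,c_L;D_1,\dots,D_L)$.

\begin{lemma}[Reduction to regular distortions]\label{lem:regular}
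For any $D_1,\dots,D_L\in(0,1)$, there are regular distortions $\tilde D_k\in(0,D_k]$ with the same value of $\beta$.
\end{lemma}

\begin{IEEEproof}
Let $f(a)=\min_k(y_k-ac_k)$. This function is positive on $[0,1]$, and $\beta=\frac12\int_0^1da/f(a)$. Define
\[
\tilde y_k=\max_{a\in[0,1]}\big(f(a)+ac_k\big),\qquad\tilde D_k=1-c_k/\tilde y_k .
\]
Then $c_k<f(1)+c_k\le\tilde y_k\le y_k$, so $0<\tilde D_k\le D_k$. The function $c\mapsto\max_a(f(a)+ac)$ is convex with slopes in $[0,1]$, so the new distortions are regular. Finally, $f(a)\le\tilde y_k-ac_k\le y_k-ac_k$ for all $k$ and $a$, so $f$ is unchanged.
\end{IEEEproof}

For regular distortions, put $w_0=y_1$ and $w_k=y_k-a_kc_k$. These numbers are positive, and \eqref{eq:slopes} gives
\begin{equation}\label{eq:w}
w_{k-1}=y_k-a_{k-1}c_k,\qquad w_{k-1}-w_k=(a_k-a_{k-1})c_k .
\end{equation}
Moreover,
\[
(y_{j+1}-ac_{j+1})-(y_j-ac_j)=(a_j-a)(c_{j+1}-c_j).
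\]
Hence index $k$ attains the minimum in $f(a)$ for $a\in[a_{k-1},a_k]$, and integration gives
\begin{equation}\label{eq:betaw}
\beta=\sum_{k=1}^L\frac1{2c_k}\ln\frac{w_{k-1}}{w_k}.
\end{equation}

\subsection{Steering the Estimates}

\begin{lemma}[Multi-round refinement of nested estimates]\label{lem:steer}
Assume \eqref{eq:nestedY}, and let $D_1,\dots,D_L$ be regular. For every $M$, there is an incremental scheme with $M$ rounds and $\sigma=0$ whose bandwidth is $\beta+O(1/M)$ and whose distortions are $D_k+O(1/M)$.
\end{lemma}

\begin{IEEEproof}
We first specify a path for the variances of the estimates, and then show that the rounds follow it.

\emph{The path.} For $\tau\in[0,1]$, define the positive functions
\[
\bar y_k(\tau)=1-\tau+\tau y_k,\qquad\bar w_k(\tau)=1-\tau+\tau w_k .
\]
By \eqref{eq:w}, they satisfy
\begin{equation}\label{eq:wbar}
\bar w_k=\bar y_k-\tau a_kc_k,\qquad\bar w_{k-1}=\bar y_k-\tau a_{k-1}c_k .
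\end{equation}
Let
\[
\mu_k(\tau)=\frac{\tau c_k}{\bar y_k(\tau)},\qquad\lambda_k(\tau)=\frac{a_k}{\bar w_k(\tau)},
\]
with the conventions $\mu_{L+1}=1$, $1/\bar y_{L+1}=0$ and $\lambda_0=0$. Then $\mu_k(0)=0$, $\mu_k(1)=1-D_k$ and $\mu_k'=c_k/\bar y_k^{\,2}$.

For $k<L$, \eqref{eq:wbar} yields
\[
c_{k+1}\bar y_k-c_k\bar y_{k+1}=(c_{k+1}-c_k)\bar w_k,\qquad\bar y_{k+1}-\bar y_k=\tau a_k(c_{k+1}-c_k).
\]
For $k=L$, it yields $1-\mu_L=\bar w_L/\bar y_L$. In both cases,
\begin{equation}\label{eq:id1}
\lambda_k(\mu_{k+1}-\mu_k)=\frac1{\bar y_k}-\frac1{\bar y_{k+1}} .
\end{equation}
Also by \eqref{eq:wbar}, $a_k\bar w_{k-1}-a_{k-1}\bar w_k=(a_k-a_{k-1})\bar y_k$. Summation by parts then gives
\begin{equation}\label{eq:id2}
\sum_{k=1}^L\lambda_k^2(\mu_{k+1}-\mu_k)=\sum_{k=1}^L\frac{\lambda_k-\lambda_{k-1}}{\bar y_k}=\sum_{k=1}^L\frac{a_k-a_{k-1}}{\bar w_{k-1}\bar w_k}.
\end{equation}
The derivative of $\ln(\bar w_{k-1}/\bar w_k)$ is $(w_{k-1}-w_k)/(\bar w_{k-1}\bar w_k)$. By \eqref{eq:w} and \eqref{eq:betaw}, the integral of \eqref{eq:id2} over $[0,1]$ is therefore $2\beta$.

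\emph{The rounds.} Consider round $i$, and let $\tau=(i-1)/M$. Let $\hat X_k$ be the best linear estimate of $X$ from the entries of $\bY_k$ produced so far. Put $\hat X_{L+1}=X$ and $m_k=\E\hat X_k^2$.

By \eqref{eq:nestedY}, these estimates are projections of $X$ on nested subspaces. Hence the gap $\hat X_{j+1}-\hat X_j$ is orthogonal to the subspaces of receivers $1,\dots,j$, and it lies in those of the other receivers. Its variance and its covariance with $X$ both equal $m_{j+1}-m_j$. Define
\[
\tilde V=\sum_{j=1}^L\lambda_j(\tau)(\hat X_{j+1}-\hat X_j).
\]
The part of $\tilde V$ that is orthogonal to the subspace of receiver $k$ is the sum over $j\ge k$. Its variance and its covariance with $X$ are, respectively,
\[
v_k=\sum_{j\ge k}\lambda_j^2(m_{j+1}-m_j),\qquad g_k=\sum_{j\ge k}\lambda_j(m_{j+1}-m_j).
\]
In particular, $\E\tilde V^2=v_1\ge\lambda_L^2(1-m_L)>0$. We choose
\[
V_i=\tilde V/\sqrt{v_1},\qquad b_i=\frac{v_1}{2M}.
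\]
For estimating $X$ after this round, the new entries of $\bY_k$ are equivalent to one observation $\sqrt{c_k/M}\,\tilde V+N$. The round thus performs the update
\begin{equation}\label{eq:update}
m_k\ \longmapsto\ m_k+\frac{c_kg_k^2/M}{1+c_kv_k/M}=m_k+\frac1Mc_kg_k^2+O(M^{-2}).
\end{equation}

\emph{Convergence.} The vector $m=(m_1,\dots,m_L)$ starts at zero and stays in $[0,1]^L$. The functions $g_k$ and $v_k$ are affine in $m$ and smooth in $\tau$. So \eqref{eq:update} is, up to $O(M^{-2})$ per step, Euler's method for the equation $m_k'=c_kg_k(m,\tau)^2$.

By \eqref{eq:id1}, $g_k(\mu(\tau),\tau)=1/\bar y_k(\tau)$, so $\mu$ solves this equation. The discrete Gr\"onwall inequality shows that $m=\mu(i/M)+O(1/M)$ after round $i$, uniformly in $i$. The final distortions are therefore $D_k+O(1/M)$. Finally, $\sum_ib_i$ is, up to $O(1/M)$, a Riemann sum for half the integral of \eqref{eq:id2}. It thus equals $\beta+O(1/M)$.
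\end{IEEEproof}

\begin{remark}
The weights are dictated by the converse. Let $0<a_k<1$, and let $U$ be $X$ plus independent Gaussian noise of variance $(1-a_k)/a_k$. Along the path $\mu$, the estimate of $\sum_{j\ge k}\lambda_j(\hat X_{j+1}-\hat X_j)$ from $U$ and the data of receiver $k+1$ is $\lambda_k(U-\hat X_k)$. Given $U$, receiver $k+1$ thus knows no more about the next description than receiver $k$ does. This is the condition for equality in the telescoping step of Lemma~\ref{lem:channel}.
\end{remark}

\subsection{Nested Erasures}

The erasures are \emph{nested} if $k\in S_t$ implies $k+1\in S_t$ for every $k<L$. This is the case, for example, when the receivers tap successive links of a lossy path.

\begin{theorem}[Distortion region for nested erasures]\label{thm:nested}
For any number of receivers with nested erasures, and any $D_1,\dots,D_L\in(0,1)$,
\[
b^*=\beta(C_1,\dots,C_L;D_1,\dots,D_L).
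\]
\end{theorem}

\begin{IEEEproof}
Since $C(\{1,\dots,k\})=C_k$, the converse is Theorem~\ref{thm:outer}. Receivers with equal $C_k$ get the same packets, so we may keep only the most demanding one among them. This does not change $\beta$. By Lemma~\ref{lem:regular}, we may assume that the distortions are regular.

Set all $\theta_\cS=0$. Then $c_k=C_k$, and \eqref{eq:nestedY} holds. By \eqref{eq:hadamard}, the scheme of Lemma~\ref{lem:steer} satisfies the load condition of Lemma~\ref{lem:coding}. Letting $M\to\infty$ proves the theorem.
\end{IEEEproof}

\section{Incremental Multiple Descriptions for Two Receivers}\label{sec:two}

\subsection{The Distortion Region}

When the erasures are not nested, the outer bound credits receiver 2 with the packets of receiver 1. We now show that receiver 2 can really be given these packets. The only cost is that its load must not exceed its capacity. Since its load equals the rate-distortion function at its own distortion, this is a condition that every code has to meet.

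\begin{theorem}[Distortion region for two receivers]\label{thm:two}
Let $L=2$, let the erasure law be arbitrary, and let $C_\cup=C(\{1,2\})$. For $1>D_1\ge D_2>0$,
\[
b^*=\max\Big\{\beta(C_1,C_\cup;D_1,D_2),\ \frac1{2C_2}\ln\frac1{D_2}\Big\}.
\]
No ordering of $C_1$ and $C_2$ is assumed.
\end{theorem}

\begin{IEEEproof}
The converse is Theorem~\ref{thm:outer}, applied to the lists $(1,2)$ and $(2)$. For achievability, let $b$ denote the maximum, and write $\beta=\beta(C_1,C_\cup;D_1,D_2)$. We call a round with $V_i=0$ \emph{idle}. An idle round adds bandwidth without changing any load or distortion.

If $C_\cup=C_1$, then $C_2\le C_1$. We use a base observation with $1+\sigma=1/D_2$ and one idle round of duration $b$. Both loads equal $\frac12\ln(1/D_2)\le C_2b$, so Lemma~\ref{lem:coding} applies.

Assume now that $C_\cup>C_1$. Set $\theta_{\{1\}}=\theta_{\{1,2\}}=1$ and $\theta_{\{2\}}=0$. Then $c_1=C_1$ and $c_2=C_\cup$, and \eqref{eq:nestedY} holds. Moreover, $\bY_2$ contains every observation, so \eqref{eq:closed} applies to receiver 2. We distinguish two cases, according to the slope $a_1$ in \eqref{eq:slopes}.

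\emph{Case 1: $a_1\le1$.} If $a_1<0$, we lower $D_1$ until $y_1=y_2$. This makes $a_1=0$ and changes neither $\beta$ nor $D_2$. The distortions are then regular. The scheme of Lemma~\ref{lem:steer} has bandwidth $\beta+O(1/M)$, and Lemma~\ref{lem:load} gives
\[
h_1\le C_1\beta+O(1/M),\qquad h_2=\tfrac12\ln(1/D_2)+O(1/M).
\]

\emph{Case 2: $a_1>1$.} This inequality is equivalent to $(1/D_1-1)/C_1>(1/D_2-1)/C_\cup$. Since $D_1\ge D_2$, the intermediate value theorem gives a $D_0\in[D_1,1)$ with
\begin{equation}\label{eq:D0}
\frac{D_0/D_1-1}{C_1}=\frac{D_0/D_2-1}{C_\cup}.
\end{equation}
Use a base observation with $1+\sigma=1/D_0$. If $D_0=D_1$, then $D_0=D_2$ as well, and no refinement is needed.

Otherwise, apply Lemma~\ref{lem:steer} to the normalized error of the linear estimate of $X$ from $Y_0$, with targets $D_1/D_0$ and $D_2/D_0$. This error is uncorrelated with $Y_0$, so the final distortions are $D_k+O(1/M)$. By \eqref{eq:D0}, the targets have slope one and are thus regular. By \eqref{eq:betaw}, the rounds use bandwidth $\frac1{2C_1}\ln(D_0/D_1)+O(1/M)$. Lemma~\ref{lem:load} gives
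\[
h_1\le\tfrac12\ln(1/D_1)+O(1/M),\qquad h_2=\tfrac12\ln(1/D_2)+O(1/M).
\]
Note that $\frac12\ln(1/D_1)\le C_1\beta$ by \eqref{eq:beta}.

In both cases, the rounds use bandwidth at most $b+O(1/M)$, and $h_k\le C_kb+O(1/M)$ for $k=1,2$. We add an idle round so that the total bandwidth is $b+\kappa/M$, with a sufficiently large constant $\kappa$. Lemma~\ref{lem:coding} then applies, and letting $M\to\infty$ proves the theorem.
\end{IEEEproof}

For $C_\cup>C_1$, the first term can be written explicitly. With $a$ the point of $[0,1]$ nearest to the slope $a_1$,
\[
\beta(C_1,C_\cup;D_1,D_2)=\frac1{2C_1}\ln\frac1{1-a(1-D_1)}+\frac1{2C_\cup}\ln\frac{1-a(1-D_2)}{D_2}.
\]

\subsection{When Both Receivers Are Optimal}

\begin{corollary}[Exact condition for simultaneous optimality]\label{cor:ideal}
Let $C_1<C_2$ and $b>0$. The Shannon limits $D_k=e^{-2bC_k}$, $k=1,2$, are jointly achievable at bandwidth $b$ if and only if
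\begin{equation}\label{eq:threshold}
\frac{e^{2bC_2}-1}{e^{2bC_1}-1}\le\frac{C_\cup}{C_1}.
\end{equation}
If $C_\cup>C_2$, this holds exactly on an interval $0<b\le b_0$ with $b_0$ finite. Without feedback, the two limits are never jointly achievable.
\end{corollary}

\begin{IEEEproof}
The second term in Theorem~\ref{thm:two} equals $b$. The integral \eqref{eq:beta} with $k=1$ alone also equals $b$. So $\beta\le b$ if and only if $y_1-aC_1\le y_2-aC_\cup$ for all $a\in[0,1]$. It suffices to check $a=1$, which gives \eqref{eq:threshold}.

The left side of \eqref{eq:threshold} increases strictly from $C_2/C_1$ to infinity, because $C/(1-e^{-2bC})$ is increasing in $C$. Without feedback, the distortions of a code depend only on the marginal erasure laws. We may then take the erasures to be nested, so that $C_\cup=C_2$, and \eqref{eq:threshold} fails for all $b>0$.
\end{IEEEproof}

As an example, let the two receivers lose packets independently, with probabilities $0.5$ and $0.4$. Then $C_\cup=0.8$ and $b_0\approx2.12$. At $b=2$, they achieve their Shannon limits $e^{-2}$ and $e^{-2.4}$ together.

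For the same distortions, every code without feedback needs $b\ge\beta(0.5,0.6;e^{-2},e^{-2.4})\approx2.09$. A successive refinement code followed by a channel code needs more, even with feedback. It must deliver a base layer of $1$ nat to both receivers and another $0.2$ nat to receiver 2. Lemma~\ref{lem:channel}, with $U_1$ the base layer and $U_2=X^n$, then requires $b\ge1/0.5+0.2/0.8=2.25$.

\subsection{Extension to General Sources}

\begin{corollary}[The Gaussian source is the hardest]\label{cor:general}
Let the source be i.i.d.\ with zero mean, unit variance and differential entropy $\frac12\ln(2\pi e)-\Delta$. In the settings of Theorems~\ref{thm:nested} and~\ref{thm:two}, its least bandwidth $b_X^*$ and the Gaussian value $b^*$ satisfy
\[
b^*-\frac{\Delta}{\min_kC_k}\le b_X^*\le b^* .
\]
\end{corollary}

\begin{IEEEproof}
The upper bound holds because Lemma~\ref{lem:coding} applies to every such source. For the lower bound, the first term of \eqref{eq:split} becomes $\frac n2\ln(1+\gamma)-n\Delta(u)$. Here $\Delta(u)$ is the divergence of one coordinate of $U(u)$ from the Gaussian law of the same variance. By data processing, it is nondecreasing and at most $\Delta$. The bound of Lemma~\ref{lem:source} is thus lowered by $\Delta(a')-\Delta(a)$. These losses add up to at most $\Delta/\min_kC_k$ in Theorem~\ref{thm:outer}.
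\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

We extended incremental refinement with feedback from one receiver to several. For a Gaussian source, the resulting scheme achieves the entire distortion region for two receivers with arbitrary erasures, and for any number of receivers with nested erasures. The ideal behavior found in \cite{oez} carries over to multicast at low bandwidth, where every receiver can be served as if it were alone. For two receivers, we determined exactly where this ends and what the tradeoff is beyond that point.

Three cases are not settled here. The first is that of three or more non-nested receivers at bandwidths not covered by Theorem~\ref{thm:ideal}. The second is that of a fixed small packet alphabet. The third is the problem without feedback. Theorem~\ref{thm:outer} is an outer bound in all three cases, but we do not claim that it is tight.

\appendix

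We use the strong functional representation lemma of Li and El Gamal \cite[Theorem 1 and its proof]{leg}, in the following form. Let $(V,Y)$ be a pair of random vectors with $I=I(V;Y)<\infty$. There exist a random element $Z$ independent of $V$, a positive integer $J=f(V,Z)$, and a function $g$, such that $(V,g(J,Z))$ has the law of $(V,Y)$ and
\[
H(J)\le I+\log_2(I+1)+4,
\]
with $H(J)$ and $I$ measured in bits.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:coding}]
Fix $\eta>0$ and a number of blocks $B$. We choose, in this order, a small description rate $R$, a large quantizer dimension $\ell$, and a large number $\nu$ of parallel copies. The encoder and the receivers share common randomness, which is removed at the end.

\emph{Step 1: Slots and descriptions.} A \emph{block} consists of $M$ rounds, where round $i$ has $K_i=\lceil(1+\eta)b_i/R\rceil$ slots. Each slot of round $i$ is assigned a description $\sqrt{2R}\,V_i+N$, with its own standard Gaussian noise. Put
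\[
n^{\rm c}_{i,\cS}=\lfloor b_ip_\cS\theta_\cS/R\rfloor,\qquad n^{\rm p}_{i,\cS}=\lfloor b_ip_\cS(1-\theta_\cS)/R\rfloor .
\]
Among the slots of round $i$ with state $\cS$, the first $n^{\rm c}_{i,\cS}$ are \emph{retained} as common. The next $n^{\rm p}_{i,\cS}$ are retained as private, and the rest are discarded. The block is \emph{good} if there are enough slots for every $i$ and $\cS$. By the law of large numbers, its probability of being good tends to one as $R\to0$. Once a block fails to be good, the encoder's further actions are immaterial.

Each observation $Y^{\rm c}_{i,\cS}$ or $Y^{\rm p}_{i,\cS}$ is replaced by the sum of the corresponding retained descriptions, divided by the square root of their number. Later signals are formed from these sums with the original coefficients. This changes the gains to $(2Rn^{\rm c}_{i,\cS})^{1/2}$ and $(2Rn^{\rm p}_{i,\cS})^{1/2}$, which converge to the original gains as $R\to0$. The signal variances, the distortions, and the loads $h_k(R)$ therefore converge to their original values.

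The \emph{descriptions of receiver $k$} are $Y_0$, all common descriptions, and the private ones that it received. Half the log-determinant of their covariance is also $h_k(R)$. Indeed, an orthogonal transformation within each class produces the normalized sum together with white noise, and this noise is independent of $X$ and of all the sums.

Let $u_k$ be the number of retained slots that receiver $k$ gets in a good block. This number is deterministic, and $Ru_k\to C_kb$. Since $h_k\le C_kb$, we can take $R$ so small that the distortions exceed the original ones by at most $\eta$ and
\begin{equation}\label{eq:slack}
\tfrac12\ln\big(1+2R\,\E V_i^2\big)<(1+\eta)R,\qquad h_k(R)<(1+\eta)Ru_k
\end{equation}
for all $i$ and $k$.

\emph{Step 2: Quantization.} Apply the scheme of Step 1 coordinatewise to $\ell$ source samples. Generate each vector description $Y$, including the base, by the strong functional representation lemma. Thus, $Y=g(J,Z)$ with $J=f(V,Z)$, where $V$ is the described vector and $Z$ is fresh common randomness. We have
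\[
H(J)\le I(V;Y)+\delta_\ell,\qquad\delta_\ell=O(\ln\ell).
\]
The variables $Z$ are i.i.d.\ within a round and independent of the states. Hence the joint law of the source and the retained pairs $(J,Z)$ is the same for every good state sequence. In the rest of this step, we condition on such a sequence.

List the descriptions of receiver $k$ in the order of their generation as $Y^{(1)},\dots,Y^{(m)}$. Let $V^{(j)}$, $N^{(j)}$, $J^{(j)}$ and $Z^{(j)}$ be the corresponding signals, noises, indices and random elements, and let $Y^{<j}=(Y^{(1)},\dots,Y^{(j-1)})$. Since $Z^{(j)}$ is independent of $Y^{<j}$,
\begin{align*}
H(J^{(j)}|Y^{<j},Z^{(j)})&=H(J^{(j)}|Z^{(j)})-I(J^{(j)},Z^{(j)};Y^{<j})\\
&\le I(V^{(j)};Y^{(j)})+\delta_\ell-I(Y^{(j)};Y^{<j})\\
&=h(Y^{(j)}|Y^{<j})-h(N^{(j)})+\delta_\ell ,
\end{align*}
where $h(\cdot)$ denotes differential entropy.

Let $\mathbf Z$ collect the random elements of the base and of all retained slots. Let $\mathbf J^{\rm c}$ collect the base and common indices, and let $\mathbf J_k^{\rm p}$ collect the private indices of receiver $k$. Summing over $j$, and using that the Gaussian law maximizes entropy for a given covariance, we obtain
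\[
H(\mathbf J^{\rm c},\mathbf J_k^{\rm p}|\mathbf Z)\le\ell\,h_k(R)+m\delta_\ell .
\]
Put $\rho=\ell(1+\eta)R$. By \eqref{eq:slack}, we can fix $\ell$ and $\epsilon>0$ such that, for every slot $t$ and every receiver $k$,
\begin{equation}\label{eq:entropies}
H(J_t)+\epsilon<\rho,\qquad H(\mathbf J^{\rm c}|\mathbf Z)+H(\mathbf J_k^{\rm p}|\mathbf J^{\rm c},\mathbf Z)+2\epsilon<\rho\,u_k .
\end{equation}

\emph{Step 3: Masking.} In each block, run $\nu$ independent copies of Step 2 on $\nu\ell$ fresh source samples. The copies share the slots, and $q=\lceil e^{\nu\rho}\rceil$. Let $\underline J_t$ be the vector of the $\nu$ indices of slot $t$. For block $j$, let $Q_j$ collect the $\nu$ copies of $\mathbf J^{\rm c}$, let $P_{k,j}$ collect those of $\mathbf J_k^{\rm p}$, and let $Z_j$ collect those of $\mathbf Z$.

Blocks $1,\dots,B$ carry $n=B\nu\ell$ source samples in total. Block $B+1$ has the same slots and retention rule, but all its indices are constants. We also take $Q_0$ to be a constant. In slot $t$ of block $j$, the encoder sends
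\[
A_t=\phi_t(\underline J_t)+\psi_t(Q_{j-1})\pmod q .
\]
Here $\phi_t$ and $\psi_t$ are random functions, whose values are uniform on $\mathbb Z_q$ and independent across slots and arguments. They are independent of all other randomness. The encoder knows $Q_{j-1}$ from the feedback in block $j-1$.

After block $B+1$, we append $\lceil R^{-1/2}\rceil$ slots. Each of them carries the list of the states of all $B+1$ blocks, which fits in one packet when $\nu$ is large. Let $\mathcal E$ be the event that some block is not good, or that some receiver misses all appended slots. This event depends only on the states, and we take $R$ small enough that $\Pr(\mathcal E)\le\eta$.

\emph{Step 4: Backward decoding.} Condition on a state sequence outside $\mathcal E$. Define three kinds of lists:
\begin{itemize}
\item $\cL_t$ contains the values of $\underline J_t$ whose probability is at least $e^{-\nu(H(J_t)+\epsilon)}$.
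\item $\cL^{\rm c}_j$ contains the values of $Q_j$ whose probability given $Z_j$ is at least $e^{-\nu(H(\mathbf J^{\rm c}|\mathbf Z)+\epsilon)}$.
\item $\cL^{\rm p}_{k,j}$ contains the values of $P_{k,j}$ whose probability given $(Q_j,Z_j)$ is at least $e^{-\nu(H(\mathbf J_k^{\rm p}|\mathbf J^{\rm c},\mathbf Z)+\epsilon)}$.
\end{itemize}
The list of a constant is a singleton. The size of each list is at most the reciprocal of its threshold. By the weak law of large numbers, all lists contain the true values with probability tending to one as $\nu\to\infty$.

Receiver $k$ proceeds through $j=B+1,B,\dots,1$. At stage $j$, it already knows $Q_j$. It searches $\cL^{\rm c}_{j-1}\times\cL^{\rm p}_{k,j}$ for a pair that reproduces its $u_k$ retained packets of block $j$ and whose private indices lie in their lists $\cL_t$. This test is well defined, because the index of each of these slots belongs to $Q_j$ or to $P_{k,j}$.

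Suppose that the earlier stages were correct. For a candidate whose first component $Q'$ differs from $Q_{j-1}$, the differences $\psi_t(Q')-\psi_t(Q_{j-1})$ are uniform and independent over the $u_k$ slots. The probability that some such candidate passes is thus at most
\[
|\cL^{\rm c}_{j-1}|\,|\cL^{\rm p}_{k,j}|\,q^{-u_k}.
\]
A false candidate with the correct first component requires $\phi_t(x)=\phi_t(\underline J_t)$ for some private slot $t$ and some $x\in\cL_t\setminus\{\underline J_t\}$. This has probability at most $\sum_t|\cL_t|/q$. By \eqref{eq:entropies}, both bounds vanish as $\nu\to\infty$. Hence every receiver recovers all its descriptions with probability tending to one.

\emph{Step 5: Distortion and bandwidth.} Receiver $k$ forms the linear estimate of Step 1 and projects it on the ball of radius $\sqrt{2n}$. It outputs zero if it cannot decode. The projection does not increase the error when $\|X^n\|^2\le2n$, and the squared error is always at most $2\|X^n\|^2+4n$.

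The event $\mathcal E$ is independent of the source, so it adds at most $6\eta$ to the distortion. Decoding errors and the event $\|X^n\|^2>2n$ have vanishing probability. They add $o(1)$, because $\|X^n\|^2/n$ is uniformly integrable. The distortions thus exceed those of the incremental scheme by at most $7\eta+o(1)$.

As $\nu\to\infty$, the bandwidth tends to
\[
\frac{(B+1)\sum_iK_i+\lceil R^{-1/2}\rceil}{B}\,(1+\eta)R=\frac{B+1}B(1+\eta)^2b+O(\sqrt R).
\]
This is arbitrarily close to $b$ for large $B$ and small $\eta$ and $R$.

Finally, each value of the common randomness defines a deterministic $(n,T,q)$ code. The average distortion vector lies in the convex hull of the distortion vectors of these codes. Concatenating finitely many of them in suitable proportions gives a deterministic code with the same bandwidth, whose distortions are arbitrarily close to the average.
\end{IEEEproof}

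\end{document}
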